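# An elementary proof of the Guerra–Tione theorems on critical points of $\int g(\det Du)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerra and Tione proved that, for strictly convex $g\in C^1(\mathbb R)$, planar Lipschitz critical points of $\int g(\det Du)$ have constant Jacobian, and that the Jacobians of approximate critical points converge strongly. We give short proofs of both theorems, using only basic real analysis, the area formula and winding numbers. The main new ingredient is a lemma which prevents the sign of a Jacobian from oscillating. It is proved by comparing the winding numbers of one quadratic map on two circles.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be bounded, open and connected, and let $g\in C^1(\mathbb R)$ be strictly convex. Critical points of $\int_\Omega g(\det Du)$ are the weak solutions of
$$
\operatorname{div}\big(g'(\det Du)\operatorname{cof}Du\big)=0,
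\qquad
\operatorname{cof}\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}d&-c\\-b&a\end{pmatrix},
\tag{1}
$$
where the divergence acts on rows. The two main theorems of [GT] are the following.

**Theorem A (regularity).** *If $u\in W^{1,\infty}(\Omega,\mathbb R^2)$ solves (1), then $\det Du$ is constant a.e. in $\Omega$.*

**Theorem B (compactness).** *Let $u_j\overset{*}{\rightharpoonup}u$ in $W^{1,\infty}(\Omega,\mathbb R^2)$ and suppose that*
$$
\operatorname{div}\big(g'(\det Du_j)\operatorname{cof}Du_j\big)=\operatorname{div}F_j,
$$
*where $(F_j)$ is bounded in $L^\infty(\Omega,\mathbb R^{2\times2})$ and $F_j\to0$ in $L^1$. Then $\det Du_j\to\det Du$ in $L^p(\Omega)$ for all $p<\infty$, and $u$ solves (1).*

### Previous results

Kirchheim, Müller and Šverák [KMS] showed that, for $g(t)=t^2$, the set
$$
K_g=\{(A,\,g'(\det A)A):A\in\mathbb R^{2\times2}\}\subset\mathbb R^{4\times 2}
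$$
is rank-one convex, and they asked whether it is quasiconvex. Tione [T] proved Theorem A, for $g\in C^2$ with $g''>0$, under the assumption $|\det Du|\ge\delta>0$. He also proved analogues of both theorems for stationary points. Guerra and Tione [GT] proved Theorems A and B and thereby answered the question of [KMS].

Theirs are the only proofs we know of, and they rest on several substantial theorems.

* Their proof of Theorem A uses the renormalization theorem of Bianchini and Gusev [BG], the a.e. positivity of the Jacobian of a nonconstant quasiregular map, and Tione's theorem. The last in turn uses a local invertibility theorem for Sobolev maps and the structure of the branch set of a quasiregular map.
* Their proof of Theorem B uses gradient Young measures, Allard's strong constancy lemma [Al], and the Astala–Faraco 0–1 law for quasiregular gradient Young measures [AF].

### What is new

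We prove both theorems at full strength without any of these results. There are two new arguments.

1. The *orientation lemma* (Lemma 2) is an elementary statement about winding numbers. Applied once, it replaces Allard's lemma and the analysis of multiplicities that accompanies it in [GT]. Applied again after an affine substitution, it replaces the 0–1 law.
2. For Theorem A, we show by testing with one explicit function that $Du$ remains a gradient when it is cut off to a certain level set. This replaces the renormalization theorem. It also removes the need for branch sets, because the Jacobian is already constant where the cut-off gradient is nonzero.

Several ideas are borrowed, although every step is proved here. The potential $v$ of Section 2 comes from [KMS]. The use of $(u^1,v^2)$ as local coordinates is due to Tione [T]. From [GT] we take the use of weakly continuous minors, the intermediate reduction to two values of the Jacobian, and the plan of cutting off $Du$ to obtain a quasiregular map. Lemma 1 is an approximate version of a classical injectivity argument (compare [Ba]). Lemma 4 is a known property of maps of bounded length distortion [MV], for which we give a direct proof. Injectivity of auxiliary maps has been used to separate sets of $2\times2$ gradients in [Š] and [FS].

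## 2. Preliminaries

We write $\mathbb D$ for the open unit disc, $t^\pm=\max(\pm t,0)$, and $|X|$ for the Euclidean norm of a matrix. For scalar functions $p,q$ we put
$$
[p,q]=\partial_1p\,\partial_2q-\partial_2p\,\partial_1q .
$$
We use the following textbook facts.

**Lipschitz functions.** A Lipschitz function is differentiable a.e., and its gradient vanishes a.e. on each level set [EG]. A bounded curl-free field on a disc is the gradient of a Lipschitz function.

**Integration by parts.** If $p,q,\phi$ are Lipschitz on a disc and $\phi$ has compact support, then
$$
\int[\phi,q]=0,\qquad\text{and hence}\qquad\int\phi\,[p,q]=-\int p\,[\phi,q].
\tag{2}
$$
It follows that Jacobians are *weakly continuous*: if $p_j\to p$ and $q_j\to q$ uniformly, with bounded Lipschitz constants, then $[p_j,q_j]\overset{*}{\rightharpoonup}[p,q]$ in $L^\infty$.

**Area formula** [EG]. For a Lipschitz map $f:\overline{\mathbb D}\to\mathbb R^2$ and a Borel function $k\ge0$,
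$$
\int_{\mathbb D}k\,|\det Df|\,dx=\int_{\mathbb R^2}\sum_{x\in f^{-1}(y)}k(x)\,dy .
$$
In particular, for a.e. $y$ the set $f^{-1}(y)$ is finite, avoids a prescribed null set, and consists of points where $f$ is differentiable with $\det Df\ne0$.

**Winding numbers.** The winding number of a loop in $\mathbb R^2\setminus\{0\}$ is invariant under homotopy. Suppose a continuous map of a closed disc into $\mathbb R^2$ has finitely many zeros, all interior. Then its winding number along the boundary is the sum of its winding numbers along small circles around the zeros. A zero at which the map has an invertible derivative contributes the sign of the Jacobian.

### Reformulation

Put $h=g'-g'(0)$. This function is continuous and strictly increasing, with
$$
h(0)=0,\qquad t\,h(t)>0\quad\text{for }t\ne0.
\tag{3}
$$
A matrix field $X$ has curl-free rows exactly when $\operatorname{div}\operatorname{cof}X=0$, and $\operatorname{cof}$ is a linear involution. So on any disc in $\Omega$, the hypothesis of Theorem A gives a Lipschitz map $v$ with
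$$
Dv=h(\det Du)\,Du.
\tag{4}
$$
Likewise, the hypothesis of Theorem B gives equi-Lipschitz maps $v_j$ with
$$
Dv_j=h(\det Du_j)\,Du_j-\operatorname{cof}F_j.
\tag{5}
$$
The rescaling $u\mapsto r^{-1}u(x_0+r\,\cdot)$ preserves the form of these equations. For local statements we may therefore assume $\overline{\mathbb D}\subset\Omega$ and work on $\mathbb D$.

## 3. The orientation lemma

For a continuous map $f:\overline{\mathbb D}\to\mathbb R^2$, let $N(f)$ be the set of points $x$ such that $f(x')=f(x)$ for some $x'\ne x$. This set is $\sigma$-compact, hence Borel.

**Lemma 1.** *Let $f_j:\overline{\mathbb D}\to\mathbb R^2$ be equi-Lipschitz maps converging uniformly to a linear map $M$ with $\det M>0$. If $\int_{\mathbb D}(\det Df_j)^-\to0$, then $\int_{N(f_j)}|\det Df_j|\to0$.*

*Proof.* Since $n\le2(n-1)$ for $n\ge2$, the area formula gives
$$
\int_{N(f_j)}|\det Df_j|
\le2\int_{f_j(\overline{\mathbb D})}\big(\#f_j^{-1}(y)-1\big)\,dy
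=2\Big(\int_{\mathbb D}|\det Df_j|-|f_j(\overline{\mathbb D})|\Big).
$$
By weak continuity and the hypothesis, $\int_{\mathbb D}|\det Df_j|\to\pi\det M=|M\mathbb D|$. Each $y\in M\mathbb D$ lies in $f_j(\overline{\mathbb D})$ for large $j$, because $f_j-y$ then winds once along $\partial\mathbb D$. By Fatou's lemma, $\liminf|f_j(\overline{\mathbb D})|\ge|M\mathbb D|$. ∎

For $U,V\in\mathbb R^2$ define
$$
G(U,V)=(V_1^2-V_2^2)+2i\,U_1U_2\in\mathbb C .
$$
This map has two useful properties. First, $G(U,\pm U)=(U_1+iU_2)^2$. Second, $G(U,V)=0$ exactly when one of the four vectors
$$
\begin{aligned}
P_1(U,V)&=(U_1,\;V_2+V_1),&\qquad P_2(U,V)&=(U_1,\;V_2-V_1),\\
P_3(U,V)&=(V_1+V_2,\;U_2),&\qquad P_4(U,V)&=(V_1-V_2,\;U_2)
\end{aligned}
$$
is zero.

For $A,B\in\mathbb R^{2\times2}$, let $d_k(A,B)$ be the determinant of the linear map $z\mapsto P_k(Az,Bz)$, and put
$$
\mu(A,B)=\min_{1\le k\le4}d_k(A,B).
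$$
Each $d_k$ is linear in $B$. Each map $U\mapsto P_k(U,\rho U)$ is triangular with determinant $\rho$. Hence
$$
d_k(A,\rho A)=\mu(A,\rho A)=\rho\det A\qquad(\rho\in\mathbb R).
\tag{6}
$$

**Lemma 2 (orientation lemma).** *Let $u_j,v_j:\overline{\mathbb D}\to\mathbb R^2$ be equi-Lipschitz maps converging uniformly to linear maps $A,B$, where $\det A>0$ and $\mu(A,B)>0$. Put $\mu_j=\mu(Du_j,Dv_j)$. If $\int_{\mathbb D}\mu_j^-\to0$, then*
$$
\int_{\{\det Du_j<0\}}\mu_j^+\to0 .
$$

*Proof.* We first treat linear maps.

*Claim. If $\mu(X,Y)>0$ and $\sigma=\operatorname{sign}\det X\ne0$, then $z\mapsto G(Xz,Yz)$ vanishes only at $0$ and has winding number $2\sigma$ along circles enclosing $0$.*

Let $Y_t=(1-t)Y+t\sigma X$ for $0\le t\le1$. By (6),
$$
d_k(X,Y_t)=(1-t)\,d_k(X,Y)+t\,|\det X|>0 .
$$
So the four linear maps $z\mapsto P_k(Xz,Y_tz)$ are invertible, and $G(Xz,Y_tz)\ne0$ for $z\ne0$. At $t=1$ this expression is the complex square of $Xz$, which has winding number $2\sigma$. This proves the claim.

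Now consider the maps $f_{j,k}=P_k(u_j,v_j)$. They satisfy $\det Df_{j,k}\ge\mu_j$, and their limits have determinant $d_k(A,B)>0$. So Lemma 1 applies to each of these four sequences.

Fix $r<1$. For $|x|\le r$ define
$$
\Gamma_{j,x}(x')=G\big(u_j(x')-u_j(x),\;v_j(x')-v_j(x)\big),\qquad x'\in\overline{\mathbb D}.
$$
As $j\to\infty$, this converges to $G(A(x'-x),B(x'-x))$ uniformly in $x$ and $x'$. The limit is bounded away from zero for $|x|\le r$ and $|x'|=1$. By the claim, there is $j_0$ such that $\Gamma_{j,x}$ has winding number $+2$ along $\partial\mathbb D$ whenever $j\ge j_0$ and $|x|\le r$.

Let $j\ge j_0$, and let $x$ be a point with $|x|\le r$ at which $u_j,v_j$ are differentiable, $\mu_j(x)>0$ and $\det Du_j(x)<0$. Then
$$
s^{-2}\,\Gamma_{j,x}(x+sz)\to G\big(Du_j(x)z,\,Dv_j(x)z\big)\qquad\text{as }s\downarrow0,
$$
uniformly for $|z|=1$. By the claim, $\Gamma_{j,x}$ has winding number $-2$ along small circles around $x$.

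The two winding numbers differ, so $\Gamma_{j,x}(x')=0$ for some $x'\ne x$. This means that $f_{j,k}(x')=f_{j,k}(x)$ for some $k$, that is, $x\in N(f_{j,k})$. Therefore
$$
\int_{\{|x|\le r,\ \det Du_j<0\}}\mu_j^+\le\sum_{k=1}^4\int_{N(f_{j,k})}|\det Df_{j,k}|\to0 .
$$
Since the $\mu_j$ are uniformly bounded, letting $r\uparrow1$ completes the proof. ∎

## 4. Proof of Theorem B

We begin with the case of linear limits.

**Proposition 3.** *Let $u_j,v_j:\overline{\mathbb D}\to\mathbb R^2$ be equi-Lipschitz maps converging uniformly to linear maps $A,B$. If $Dv_j-h(\det Du_j)Du_j\to0$ in $L^1(\mathbb D)$, then $\det Du_j\to\det A$ in $L^1(\mathbb D)$.*

*Proof.* Write $J_j=\det Du_j$, $\rho_j=h(J_j)$ and $R=\operatorname{diag}(1,-1)$. The symbol $o(1)$ denotes functions tending to zero in measure. All sequences below are uniformly bounded, so this is the same as convergence to zero in $L^1$. By weak continuity $J_j\overset{*}{\rightharpoonup}\det A$. It therefore suffices to show that $J_j$ converges in measure to some constant.

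*Step 1: the limit.* We have $Dv_j(\operatorname{cof}Du_j)^T=\rho_jJ_j\,I+o(1)$. The entries on the left are the Jacobians $[v_j^i,u_j^2]$ and $[u_j^1,v_j^i]$, so weak continuity gives
$$
B(\operatorname{cof}A)^T=mI,\qquad m=\lim_j\frac1\pi\int_{\mathbb D}\rho_jJ_j\ge0 .
$$
If $m=0$, then $J_j=o(1)$ by (3), and we are done. If $m>0$, then $A$ is invertible and $B=cA$ with $c=m/\det A$.

We may assume that $\det A>0$, and hence $c>0$. Otherwise, replace $u_j(x)$, $v_j(x)$, $h(t)$ by $u_j(Rx)$, $-v_j(Rx)$, $-h(-t)$, which preserves the hypotheses.

*Step 2: the Jacobian is asymptotically nonnegative.* By (6),
$$
\mu(A,B)=m>0,\qquad\mu(Du_j,Dv_j)=\rho_jJ_j+o(1),
$$
and $\rho_jJ_j\ge0$. Lemma 2 gives $\int_{\{J_j<0\}}\rho_jJ_j\to0$. By (3), $J_j^-=o(1)$.

*Step 3: it takes at most two values.* The maps $v_j-cu_j$ tend uniformly to zero, and their Jacobians equal $(\rho_j-c)^2J_j+o(1)$. Hence $\int(\rho_j-c)^2J_j\to0$. By Step 2,
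$$
\int_{\mathbb D}(h(J_j)-c)^2\,|J_j|\to0 .
$$
So the distance from $J_j$ to the zero set of $t\mapsto(h(t)-c)^2|t|$ is $o(1)$. Since $m>0$, we cannot have $J_j=o(1)$. Thus $c=h(a)$ for some $a$, which is unique and positive. With $E_j=\{J_j>a/2\}$ we obtain
$$
J_j=a\,\mathbf 1_{E_j}+o(1),\qquad Dv_j=c\,\mathbf 1_{E_j}Du_j+o(1).
\tag{7}
$$

*Step 4: the value zero does not occur.* The matrix $B$ and the matrices $c\,Du_j(x)$ with $x\in E_j$ lie in a fixed compact set $\mathcal C\subset\{\det>0\}$. Since $\mu(X,X)=\det X$, we can fix $\varepsilon>0$ such that
$$
\mu(X+\varepsilon R,\,X-\varepsilon R)>0\quad\text{and}\quad\det(X+\varepsilon R)>0\qquad\text{for all }X\in\mathcal C .
$$
For $X=0$ we have instead, by (6),
$$
\mu(\varepsilon R,-\varepsilon R)=\varepsilon^2>0\quad\text{and}\quad\det(\varepsilon R)=-\varepsilon^2<0 .
$$
In view of (7), Lemma 2 therefore applies to the maps
$$
\tilde u_j(x)=v_j(x)+\varepsilon Rx,\qquad\tilde v_j(x)=v_j(x)-\varepsilon Rx .
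$$
On $\mathbb D\setminus E_j$, outside a set whose measure tends to zero, we have $\det D\tilde u_j<0$ and $\mu(D\tilde u_j,D\tilde v_j)>\varepsilon^2/2$. The lemma gives $|\mathbb D\setminus E_j|\to0$. By (7), $J_j\to a$ in measure. ∎

**Proof of Theorem B.** Put $J_j=\det Du_j$ and $J=\det Du$. It suffices to prove $J_j\to J$ in $L^1_{\rm loc}(\Omega)$. Convergence in $L^p(\Omega)$ then follows by boundedness. Equation (1) follows because $g'(J_j)$ converges strongly and $\operatorname{cof}Du_j$ converges weakly-$*$.

So we work on $\mathbb D$, with $v_j$ as in (5) and $v_j(0)=0$. Every subsequence has a further subsequence along which
$$
(u_j,v_j)\to(u,v)\ \text{ uniformly},\qquad|J_j-J|\overset{*}{\rightharpoonup}\theta\ \text{ in }L^\infty(\mathbb D),
$$
for some Lipschitz $v$ and some $\theta\ge0$. We must show that $\theta=0$ a.e.

Let $x_0\in\mathbb D$ be a point of differentiability of $u$ and $v$, and a Lebesgue point of $\theta$ and $J$. Take radii $r_k\downarrow0$, and let $\langle\cdot\rangle_k$ denote the mean over the disc with centre $x_0$ and radius $r_k$. Choose $j_k$ so large that
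$$
\|(u_{j_k},v_{j_k})-(u,v)\|_\infty\le r_k^2,\qquad
\big\langle|F_{j_k}|\big\rangle_k\le r_k,\qquad
\langle\theta\rangle_k\le\big\langle|J_{j_k}-J|\big\rangle_k+r_k .
$$
The maps
$$
z\mapsto\frac{u_{j_k}(x_0+r_kz)-u(x_0)}{r_k},\qquad z\mapsto\frac{v_{j_k}(x_0+r_kz)-v(x_0)}{r_k}
$$
satisfy the hypotheses of Proposition 3 with $A=Du(x_0)$ and $B=Dv(x_0)$. Hence
$$
\langle\theta\rangle_k\le\big\langle|J_{j_k}-J(x_0)|\big\rangle_k+\big\langle|J-J(x_0)|\big\rangle_k+r_k\to0,
$$
and $\theta(x_0)=0$. ∎

## 5. Proof of Theorem A

This section is independent of Sections 3 and 4.

**Lemma 4.** *Let $p:\mathbb D\to\mathbb R^2$ be Lipschitz and nonconstant, with $|Dp|\le K\det Dp$ a.e. for some $K>0$. Then $Dp\neq0$ at every point of differentiability.*

*Proof.* For a smooth vector field $\eta$ on $\mathbb R^2$ we have
$$
(\operatorname{div}\eta)(p)\det Dp=[\eta^1(p),p^2]+[p^1,\eta^2(p)].
$$
So (2) gives
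$$
\int\zeta\,(\operatorname{div}\eta)(p)\det Dp\le\int|\nabla\zeta|\,|\eta(p)|\,|Dp|\qquad\text{for all }\zeta\in C_c^\infty(\mathbb D).
\tag{8}
$$

Suppose that $Dp(x_0)=0$. Normalize $p(x_0)=0$, and choose $x_1$ with $p(x_1)\ne0$. Take nonnegative $\phi,\psi\in C_c^\infty(\mathbb D)$ such that $\phi=1$ near the segment $S$ from $x_0$ to $x_1$, and $\psi\ge|\nabla\phi|$.

For $t>0$ let $q(y)=(|y|^2+t^2)^{1/2}$. Then
$$
\operatorname{div}\frac y{q^2}=\frac{2t^2}{q^4}\ge\frac{\mathbf 1_{\{|y|<t\}}}{2t^2},
\qquad
\operatorname{div}\frac yq\ge\frac1q .
$$
Use $|Dp|\le K\det Dp$ together with (8), first for $(\zeta,\eta)=(\phi,y/q^2)$ and then for $(\zeta,\eta)=(\psi,y/q)$. This gives
$$
\frac1{2t^2}\int_{\{|p|<t\}}\phi\,|Dp|\;\le\;K\int\psi\,\frac{|Dp|}{q(p)}\;\le\;K^2\int|\nabla\psi|\,|Dp|.
\tag{9}
$$
The right-hand side does not depend on $t$.

Now fix $\Lambda>0$ and a unit vector $e$ normal to $S$. If $t$ is small, every segment $S+se$ with $|s|\le\Lambda t$ lies in $\{\phi=1\}$. Moreover $|p|\le t/2$ at its initial point, because $Dp(x_0)=0$, and $|p|\ge t$ at its endpoint. So for a.e. such $s$, the integral of $\mathbf 1_{\{|p|<t\}}|Dp|$ along the segment is at least $t/2$. By Fubini's theorem, the left-hand side of (9) is at least $\Lambda/2$. Since $\Lambda$ is arbitrary, this is a contradiction. ∎

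**Proof of Theorem A.** Since $\Omega$ is connected, it suffices to show that $J=\det Du$ is a.e. constant on $\mathbb D$. Put $\rho=h(J)$, so that $Dv=\rho\,Du$ by (4). We may assume that $J\ne0$ on a set of positive measure.

*Step 1: for some $c\ne0$, the map $v-cu$ is constant on a subset of $\{J\neq0\}$ of positive measure.*

Following [T], consider $f=(u^1,v^2)$, whose Jacobian is $\rho J\ge0$. Choose a point $x_0$ where $f$ is differentiable with $\det Df(x_0)>0$. There are a small disc $W$ around $x_0$ and an open coordinate square $Q$ around $f(x_0)$, disjoint from $f(\partial W)$, such that $f-y$ winds once along $\partial W$ for every $y\in Q$.

For a.e. $y\in Q$, each preimage of $y$ in $W$ contributes $+1$ to this winding number. So there is exactly one such preimage, which we call $\xi(y)$. The area formula becomes
$$
\int_Qk\circ\xi\,dy=\int_{W\cap f^{-1}(Q)}k\,\rho J\,dx,
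\tag{10}
$$
for every Borel function $k$ such that $k\rho J$ is integrable. In particular $\rho\circ\xi\ne0$ a.e.

Let $k$ be Lipschitz and $\eta\in C_c^\infty(Q)$. The restriction of $\eta\circ f$ to $W$ has compact support. So (10), the chain rule and (2) give
$$
\begin{aligned}
\int_Q(k\circ\xi)\,\partial_1\eta&=\int_Wk\,[\eta\circ f,v^2]=-\int_W(\eta\circ f)\,[k,v^2],\\
\int_Q(k\circ\xi)\,\partial_2\eta&=\int_Wk\,[u^1,\eta\circ f]=-\int_W(\eta\circ f)\,[u^1,k].
\end{aligned}
$$
We take $k=v^1$ and $k=u^2$. With the convention $\rho^{-1}=0$ on $\{\rho=0\}=\{J=0\}$, we have
$$
[v^1,v^2]=\rho\cdot\rho J,\qquad[u^1,v^1]=[u^2,v^2]=0,\qquad[u^1,u^2]=\rho^{-1}\cdot\rho J .
$$
Using (10) again, we obtain, in the sense of distributions on $Q$,
$$
\nabla(v^1\circ\xi)=(\rho\circ\xi,\;0),\qquad\nabla(u^2\circ\xi)=(0,\;\rho^{-1}\circ\xi).
$$

The first identity shows that $\rho\circ\xi$ depends only on $y_1$, and the second that it depends only on $y_2$. So it equals a constant $c\ne0$ a.e., and $c=h(a)$ for a unique $a\ne0$. The same identities now show that
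$$
(v-cu)\circ\xi=\big(v^1\circ\xi-cy_1,\;\;y_2-c\,u^2\circ\xi\big)
$$
is a.e. constant. Subtract this constant from $v$, and set
$$
w=v-cu,\qquad Z=\{x\in\mathbb D:w(x)=0\}.
$$
Taking $k=\mathbf 1_Z$ in (10) gives $\int_Z\rho J\ge|Q|>0$.

*Step 2: $\mathbf 1_ZDu$ is a gradient on $\mathbb D$.*

Since $Dw=(\rho-c)Du$, we have $[w^1,u^1]=0$ and $[w^2,u^1]=-[w^1,u^2]$. Put $\chi_n(t)=e^{-nt^2}$, and let $\phi\in C_c^\infty(\mathbb D)$. By (2), for all $n,l\ge1$,
$$
0=\int\big[\phi\,\chi_n(w^1)\chi_l(w^2),\,u^1\big]
=\int\chi_n(w^1)\chi_l(w^2)\,[\phi,u^1]-\int\phi\,\chi_n(w^1)\chi_l'(w^2)\,[w^1,u^2].
$$
Let $n\to\infty$ with $l$ fixed. The last integral tends to zero by dominated convergence, because $\nabla w^1=0$ a.e. on $\{w^1=0\}$. Then let $l\to\infty$, to get $\int_Z[\phi,u^1]=0$.

Thus $\mathbf 1_Z\nabla u^1$ is curl-free. Exchanging the indices, so is $\mathbf 1_Z\nabla u^2$. Hence $\mathbf 1_ZDu=Dp$ for a Lipschitz map $p$, which is nonconstant by Step 1.

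*Step 3: conclusion.*

Almost everywhere on $Z$ we have $0=Dw=(\rho-c)Du$, so either $Du=0$ or $J=a$. Therefore
$$
\det Dp=J=a\qquad\text{a.e. on }\{Dp\ne0\}.
$$
After exchanging the components of $p$ if $a<0$, we have $|Dp|\le K\det Dp$ with $K=\|Du\|_\infty/|a|$. By Lemma 4, $Dp\ne0$ a.e. Hence $J=a$ a.e. in $\mathbb D$. ∎

## 6. The corollaries

The two corollaries stated in [GT] follow as they do there.

*Critical points are minimizers.* If $u$ solves (1) and $\tilde u\in u+W_0^{1,\infty}(\Omega,\mathbb R^2)$, then $\int\det D\tilde u=\int\det Du$. Since $\det Du$ is constant, Jensen's inequality gives $\int g(\det D\tilde u)\ge\int g(\det Du)$.

*The set $K_g$ is quasiconvex.* Let $(A,B)$ lie in the quasiconvex hull of a compact set $K\subset K_g$. By the standard description of this hull [M, Theorem 4.10], there are equi-Lipschitz maps $(u_j,v_j)$ on $\overline{\mathbb D}$ that converge uniformly to the linear map $(A,B)$ and satisfy $\operatorname{dist}((Du_j,Dv_j),K)\to0$ in $L^1$. Then
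$$
Dv_j-g'(\det Du_j)Du_j\to0\quad\text{in }L^1.
$$
Proposition 3, applied to $(u_j,\,v_j-g'(0)u_j)$, gives $\det Du_j\to\det A$ in $L^1$. Passing to weak limits yields $B=g'(\det A)A$, that is, $(A,B)\in K_g$.
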